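# Transition radiation and transition pair creation in the complete mean field of a medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the existing quantum theory of transition radiation and transition pair creation, the medium enters only through the plasma mass $\omega_0$ of the photon. Two other effects survive at arbitrarily high energy: the exchange interaction with the electrons of the medium, and refraction by the potential step at its surface. We obtain the high-energy limit of both processes with these effects included. The spectra at a sharp boundary are found in closed form for any density and angle of incidence, and the total energy loss and total pair probability are found at normal incidence. The latter probability is $67/18$ times the accepted value at low density and has no singularity at $\omega_0=2m$. At oblique incidence it can be larger by many orders of magnitude. Bounds for arbitrary profiles are derived, and the results are extended to a medium with multiple scattering.

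---

**1.** A charge that passes from one medium into another must rearrange its own field, and part of this field is shaken off as transition radiation [1]. In the same way a photon can turn into an electron-positron pair at the boundary. Garibyan [2] treated both processes in QED (see also [3]). The accepted formulas are those of Baier and Katkov [4], who obtained the spectra, the total energy loss and the total pair probability. Schildknecht and Zakharov [5] confirmed these spectra with light-cone wave functions and found them independent of the angle of incidence over a wide range. In these calculations only the photon is modified by the medium, and the study of the QCD analogue in [6] likewise neglects the change of the fermion mass. The pair probability of [4] diverges at $\omega_0=2m$, and above this point the photon decays.

The mean field of the medium also acts on the charged particles. We show that this changes the results at leading order in the energy. We put $\hbar=c=1$ and $\alpha=1/137$, and define

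$$
\omega_0^2=4\pi\alpha\int\frac{2\,d^3q}{(2\pi)^3}\frac{f(q)}{E_q},\qquad E_q=\sqrt{m^2+\mathbf q^2},\qquad a=\frac{\omega_0^2}{4m^2},
\tag{1}
$$

where $f$ is the occupation number of the electrons of the medium. Let $\omega$ be the photon energy and $\varepsilon,\varepsilon'$ the energies of the two fermions. Both processes turn out to depend on the medium only through

$$
\kappa=1+2as,\qquad b=\frac{|U|}{m}\tan\theta,\qquad\text{where}\quad s=\frac{\varepsilon^2+\varepsilon'^2}{\omega^2}.
\tag{2}
$$

Here $U$ is the mean electrostatic energy of an electron in the medium and $\theta$ is the angle of incidence. The theory of [4, 5] corresponds to $b=0$ with $\kappa-2a$ in place of $\kappa$.

Several ingredients are known. The effective mass of a fast fermion in a relativistic plasma goes back to [7] and is used in the theory of bulk photon emission [8, 9]; Ref. [9] also includes a smooth electric field. Braaten argued that the electron mass shift forbids plasmon decay into a pair [10]. Splitting at a wall where the masses of several particles change was studied in [11], and the light-cone treatment of a sudden transverse kick is that of [12]. What is new here is the boundary theory containing all the mean-field effects, and the explicit results that follow from it.

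We assume that the medium is static and unpolarized, with $f$ isotropic and of bounded support. Its properties depend only on $\mathbf n\cdot\mathbf r$, where $\mathbf n$ is the normal. They may jump, or vary on the scale of the formation length, with finite total variation. The $z$ axis is along the incident particle, so $n_z=\cos\theta$.

We keep all one-loop effects of the medium, this being the order in which $\omega_0^2$ itself arises. The self-energies are summed to all orders in the wave functions, and the transition is treated in first order. The symbols $O(\cdot)$ refer to $\varepsilon\to\infty$ at fixed density, $U$, $\theta<\pi/2$, energy fractions and transverse momenta. Collisions are added in Section 4.

Consider first the self-energies. For a photon with 4-momentum $k$ and real transverse polarization $e$, the two forward Compton diagrams give

$$
k^2=4\pi\alpha\int\frac{2\,d^3q\,f}{(2\pi)^3E_q}\,
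\frac{(qk)^2-k^2(eq)^2}{(qk)^2-k^4/4}=\omega_0^2+O(\varepsilon^{-2}).
\tag{3}
$$

For an electron, direct forward scattering on the electrons and ions produces the potential $U$. Exchange scattering adds a term to the Dirac equation, $(\hat P-m-\Sigma)\psi=0$, where $P=(\varepsilon-U,\mathbf P)$ is the local kinetic momentum. To find it, we insert the medium part $-2\pi f\,\delta(q^2-m^2)(\hat q+m)$, $q_0>0$, of the electron propagator into the one-loop mass operator. In the Feynman gauge,

$$
\Sigma=4\pi\alpha\int\frac{d^3q\,f}{(2\pi)^32E_q}\,\frac{4m-2\hat q}{(P-q)^2}\equiv\hat c+\delta m .
\tag{4}
$$

Since $(P-q)^2=-2Pq+O(1)$, both $c^\mu$ and $\delta m$ are $O(1/\varepsilon)$. The product $Pc$, however, has a finite limit. The dispersion law $(P-c)^2=(m+\delta m)^2$ becomes

$$
P^2=m^2+2Pc+O(1/\varepsilon)=m_*^2+O(1/\varepsilon),\qquad m_*^2=m^2+\tfrac12\omega_0^2 .
\tag{5}
$$

For a positron the same diagram describes virtual annihilation. Both $P$ and $c$ change sign, so (5) holds again.

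The solution is a free spinor with momentum $P-c$ and mass $m+\delta m$. Therefore $m_*$ enters the phase of the wave, while the spinor retains the vacuum mass $m$.

The one-loop medium correction to the vertex $\bar u'\hat eu$ is, up to a sign,

$$
4\pi\alpha\!\int\!\frac{d^3q\,f}{(2\pi)^32E_q}\,\bar u'\gamma^\mu\!\left[
\frac{(\hat q+m)\hat e(\hat q+\hat k+m)}{(k^2+2qk)(P'-q)^2}+
\frac{(\hat q-\hat k+m)\hat e(\hat q+m)}{(k^2-2qk)(P-q)^2}\right]\!\gamma_\mu u ,
\tag{6}
$$

with $u^\dagger u\simeq2\varepsilon$. Both denominators are of order $\varepsilon^2$. In the numerators, the terms without $\hat k$ are $O(\varepsilon)$. Because $ek=0$, the remaining terms reduce to $-2\bar u'\hat k\hat e\hat qu$ and $2\bar u'\hat q\hat e\hat ku$. The vectors $k-(\omega/\varepsilon')P'$ and $k-(\omega/\varepsilon)P$ are $O(1)$, so by the Dirac equation these terms are also $O(\varepsilon)$. Thus (6) is $O(1/\varepsilon)$. It can be dropped, since the bare vertex found below is $O(1)$.

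Next consider refraction. The energy and the tangential momentum are conserved. Hence $\mathbf P=\mathbf p+\sigma\mathbf n$, where $\mathbf p$ is the momentum in vacuum. Equation (5) gives $\sigma=-U/\cos\theta+O(1/\varepsilon)$, and so

$$
\mathbf P_\perp=\mathbf p_\perp+m\mathbf b+O(1/\varepsilon),\qquad
\mathbf b=-\frac{U\mathbf n_\perp}{m\cos\theta},\qquad
P_z=\varepsilon-U-\frac{\mathbf P_\perp^2+m_*^2}{2\varepsilon}+O(\varepsilon^{-2}).
\tag{7}
$$

For a positron $U$ and $\mathbf b$ change sign. The kick $m\mathbf b$ does not decrease with energy, whereas the kick received by the photon is $O(1/\varepsilon)$.

Solving the Dirac equation for the components with $\alpha_z=-1$, we obtain

$$
u=\sqrt{2\varepsilon}\left(1+\frac{\boldsymbol\alpha\cdot\mathbf P_\perp+\beta m}{2\varepsilon}\right)\chi,
\qquad \alpha_z\chi=\chi,\quad\chi^\dagger\chi=1 .
\tag{8}
$$

The spin term $\boldsymbol\alpha\cdot\nabla U$ of the squared Dirac equation changes $\chi$ by an amount of order $\int|\nabla U|\,dz/\varepsilon$, so $\chi$ is constant in our limit. The transition amplitude builds up over a length of order $\varepsilon$. Reflected waves have amplitude $O(1/\varepsilon)$ and oscillate rapidly, so they do not contribute. Neither does the interior of a surface layer of fixed thickness.

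**2.** We begin with radiation, for which $\varepsilon'=\varepsilon-\omega$. Define $\mathbf v$ by

$$
\mathbf P_\perp=\frac{\varepsilon}{\omega}\mathbf k_\perp+m\mathbf v,\qquad
\mathbf P'_\perp=\frac{\varepsilon'}{\omega}\mathbf k_\perp+m\mathbf v .
$$

By (7), $\mathbf v=\mathbf u+\mathbf b(z)$, where $\mathbf u=-\varepsilon\mathbf k_\perp/(m\omega)$ is constant. The polarization vector is $(\mathbf e,-\mathbf e\cdot\mathbf k_\perp/\omega)$, with $\mathbf e$ perpendicular to the $z$ axis. When (8) is substituted into the vertex, the terms with $\mathbf k_\perp$ cancel and leave

$$
R(z)=\frac{m}{\sqrt{\varepsilon\varepsilon'}}\,\chi'^\dagger\Big[(\varepsilon+\varepsilon')\,\mathbf e\cdot\mathbf v
+i\omega\Sigma_z(\mathbf v\times\mathbf e)_z+\omega\beta\,\boldsymbol\alpha\cdot\mathbf e\Big]\chi ,
\tag{9}
$$

where $\Sigma_z$ is the spin matrix. On the subspace $\alpha_z=1$, the matrices $\Sigma_z$ and $i\beta\boldsymbol\alpha\cdot\mathbf e$ act as two different Pauli matrices. Summing over spins and polarizations, we find

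$$
\frac12\sum R^*(z_2)R(z_1)=\frac{2m^2\omega^2}{\varepsilon\varepsilon'}\big[1+s\,\mathbf v(z_1)\cdot\mathbf v(z_2)\big].
\tag{10}
$$

The term $-U$ cancels in the longitudinal momentum transfer:

$$
P_z-P'_z-k_z=\frac{\omega(m^2\mathbf v^2+m_*^2)}{2\varepsilon\varepsilon'}+\frac{\omega_0^2}{2\omega}=\frac{D}{l},
\qquad D=\kappa+\mathbf v^2,\quad l=\frac{2\varepsilon\varepsilon'}{\omega m^2}.
\tag{11}
$$

Here $\kappa=1+2a+4a\varepsilon\varepsilon'/\omega^2=1+2as$, as stated in (2).

The first-order probability is

$$
dw=4\pi\alpha\left|\int R\,e^{i\Phi}dz\right|^2\frac{d^2k_\perp\,d\omega}{(2\pi)^3\,8\varepsilon\varepsilon'\omega},
\qquad \Phi=\int_0^tD\,dt',\quad t=\frac zl .
$$

It contains no factor of $\cos\theta$. The three normal fluxes give $\cos^{-3}\theta$, the squared integral along the normal gives $\cos^2\theta$, and the tangential phase space gives $\cos\theta$. Using (10), we obtain for an arbitrary profile

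$$
\frac{dw_r}{d\omega}=\frac{\alpha\omega}{2\pi\varepsilon^2}(N_1+sN_2),\qquad
N_1=\int\frac{d^2u}{\pi}|M|^2,\quad N_2=\int\frac{d^2u}{\pi}|\mathbf M|^2,
\tag{12}
$$

$$
M=\int e^{-i\Phi}dt=-i\int e^{-i\Phi}\,d\Big(\frac1D\Big),\qquad
\mathbf M=\int\mathbf v\,e^{-i\Phi}dt=-i\int e^{-i\Phi}\,d\Big(\frac{\mathbf v}{D}\Big).
\tag{13}
$$

The integrands in (12) give the angular distribution. The second forms in (13) follow by partial integration, with the usual adiabatic damping at infinity.

Now take a sharp boundary between media 1 and 2, and put $b=|\mathbf b_2-\mathbf b_1|$. Then

$$
M=i\left(\frac1{D_1}-\frac1{D_2}\right),\qquad
\mathbf M=i\left(\frac{\mathbf v_1}{D_1}-\frac{\mathbf v_2}{D_2}\right).
$$

The identity $2\mathbf v_1\cdot\mathbf v_2=D_1+D_2-\kappa_1-\kappa_2-b^2$ gives

$$
|\mathbf M|^2=\frac{\kappa_1+\kappa_2+b^2}{D_1D_2}-\frac{\kappa_1}{D_1^2}-\frac{\kappa_2}{D_2^2}.
$$

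We therefore need only $\int d^2u/(\pi D_j^2)=1/\kappa_j$ and, by Feynman parametrization,

$$
\int\frac{d^2u}{\pi D_1D_2}=\int_0^1\frac{dx}{\Delta(x)}=\frac{\eta}{\sqrt{\kappa_1\kappa_2}\,\sinh\eta},
\qquad \cosh\eta=\frac{\kappa_1+\kappa_2+b^2}{2\sqrt{\kappa_1\kappa_2}} .
\tag{14}
$$

Here $\Delta(x)=(1-x)\kappa_1+x\kappa_2+x(1-x)b^2$. The last integral is evaluated by the substitution $x/(1-x)=y\sqrt{\kappa_1/\kappa_2}$, which produces the denominator $1+2y\cosh\eta+y^2$. The result is

$$
\boxed{\;N_1=\frac1{\kappa_1}+\frac1{\kappa_2}-\frac{2\eta}{\sqrt{\kappa_1\kappa_2}\,\sinh\eta},\qquad
N_2=2(\eta\coth\eta-1).\;}
\tag{15}
$$

For $b=0$ these are the functions of [4, 5], now with the argument (2). For $\kappa_1=\kappa_2=1$ they are the familiar functions for a sudden deflection. If the fast particle is not an electron or positron, exchange is absent, and (15) applies with $\kappa-2a$ in place of $\kappa$.

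From now on medium 1 is the vacuum, so $\kappa_1=1$ and $\kappa_2=\kappa$. Both functions (15) increase with $b$. At $b=0$ they increase with $\kappa\ge1$, as their integrands do. The spectrum therefore exceeds that of [4] at every frequency and every angle of incidence.

For $\kappa-1\ll1$ and $b\ll1$ we have $\eta^2\simeq b^2+(\kappa-1)^2/4$, and

$$
N_1+sN_2\simeq\frac23a^2s^2(2+s)+\frac{b^2}{3}(1+2s).
\tag{16}
$$

The first term is the result of [4] multiplied by $\big[(\varepsilon^2+\varepsilon'^2)/2\varepsilon\varepsilon'\big]^2$. This factor tends to unity for soft photons, so the classical theory is recovered at $b=0$. At the hard end the spectrum tends to a nonzero constant, while that of [4] vanishes as $\varepsilon'^2$.

At normal incidence the polarization is the same as in [4], because the vertex is unchanged. At oblique incidence a linear polarization in the plane of incidence survives the integration over angles. By (9), its degree is proportional to $\int(|M_\parallel|^2-|M_\perp|^2)\,d^2u/\pi$, where the components of $\mathbf M$ are taken along and across $\mathbf b$. Only the cross term of the two media contributes, and the parametrization (14) gives

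$$
\xi=\frac{4\varepsilon\varepsilon' b^2}{\omega^2(N_1+sN_2)}\int_0^1\frac{x(1-x)}{\Delta(x)}\,dx .
\tag{17}
$$

We now integrate the spectrum at normal incidence. With $\zeta=(\varepsilon+\varepsilon')/\omega$ we have $2s=1+\zeta^2$ and $\kappa=1+a(1+\zeta^2)$. Equation (15) becomes

$$
S(\zeta)\equiv N_1+sN_2=\frac1\kappa-\zeta^2+\left[\frac{1+\zeta^2}{2}+\frac1a-\frac{2}{a(1+\zeta^2)}\right]\ln\kappa .
\tag{18}
$$

The only non-elementary integrals that occur are those of $\ln\kappa/(1+\zeta^2)$ over $(1,\infty)$ and over $(0,1)$. Call them $\Lambda_+$ and $\Lambda_-$. Put $\zeta=\tan\psi$ and $\lambda=(\sqrt{1+a}-\sqrt a)^2$, so that

$$
\kappa=\frac{|1+\lambda e^{2i\psi}|^2}{\lambda\,|1+e^{2i\psi}|^2}.
$$

Integrating the Fourier series of the logarithm gives

$$
\Lambda_\pm=\frac\pi2\,\mathrm{arsinh}\sqrt a\pm\big[\mathrm{Ti}_2(1)-\mathrm{Ti}_2(\lambda)\big],
\qquad \mathrm{Ti}_2(\lambda)=\sum_{n\ge0}\frac{(-1)^n\lambda^{2n+1}}{(2n+1)^2}.
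\tag{19}
$$

In terms of $y=1+\zeta=2\varepsilon/\omega$, the energy loss is $\Delta E=(\alpha\varepsilon/2\pi)\int_2^\infty8S\,dy/y^4$. Partial fractions give

$$
\frac{8S}{y^4}=\frac{8}{y^4}\Big(\frac1\kappa-\zeta^2\Big)+\left[\frac{4}{a(1+\zeta^2)}-h'(y)\right]\ln\kappa,
\qquad h=\frac4y-\frac4{y^2}+\frac8{3y^3}-\frac4a\Big(\frac1y+\frac1{y^2}\Big).
$$

Integrating the term with $h'$ by parts, we obtain

$$
\begin{aligned}
\Delta E=\frac{\alpha\varepsilon}{2\pi}\Big[&\Big(\frac43-\frac3a\Big)\ln(1+2a)-\frac73+\frac{4\Lambda_+}{a}+8(a-1)I_0\\
&-16aI_1+\Big(8+\frac{40a}3\Big)I_2-\frac{16a}{3}I_3+8I_4\Big],
\end{aligned}
\tag{20}
$$

where $I_n=\int_2^\infty dy/(y^n\kappa)$. Since $\kappa=1+2a-2ay+ay^2$, these integrals are elementary:

$$
\begin{gathered}
I_0=\frac{\arctan\sqrt{1+1/a}}{\sqrt{a(1+a)}},\qquad
(1+2a)I_1=\frac12\ln\frac{1+2a}{4a}+aI_0,\\
(1+2a)I_n=\frac{2^{1-n}}{n-1}+2aI_{n-1}-aI_{n-2}\qquad(n\ge2).
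\end{gathered}
\tag{21}
$$

Expansion of (20) gives

$$
\Delta E\simeq\frac{\alpha\omega_0\varepsilon}{3m}\Big(1-\frac{3\sqrt a}{\pi}+\frac{31}{10}a\Big)\quad(a\ll1),\qquad
\Delta E\simeq\frac{2\alpha\varepsilon}{3\pi}\Big(\ln4a+\frac\pi4-\frac12\Big)\quad(a\gg1).
\tag{22}
$$

The classical term and the first quantum correction agree with [4]. The formula of [4] has $5/2$ in place of $31/10$, and $-1/6$ in place of $\pi/4-1/2$.

For oblique incidence and $a\to0$, the functions (15) do not depend on $\omega$, and

$$
\Delta E=\frac{\alpha\varepsilon}{3\pi}\Big(4\eta\coth\eta-\frac{\eta}{\sinh\eta}-3\Big),\qquad \sinh\frac\eta2=\frac b2 .
\tag{23}
$$

Equation (13) also gives two bounds for diffuse boundaries. At normal incidence on a monotone density profile, $|M|\le\int|d(1/D)|=|1/D_1-1/D_2|$ and $\mathbf M=\mathbf uM$. The sharp boundary is therefore the maximum over all such profiles, at each frequency and emission angle.

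For a general profile and angle, regard $(\mathbf b,\sqrt\kappa)$ as a point of the hyperbolic half-space with metric

$$
d\eta^2=\frac{d\mathbf b^2}{\kappa}+\frac{d\kappa^2}{4\kappa^2}.
$$

The quantity $\eta$ in (14) is the distance in this metric. Let $\ell$ be the length of the curve traced by the profile, and let $\|\cdot\|$ be the $L^2$ norm with measure $d^2u/\pi$. Applying (15) to two neighbouring points and using $\kappa\ge1$, we find

$$
\Big\|d\frac1D\Big\|^2=\frac{d\mathbf b^2}{3\kappa^2}+\frac{d\kappa^2}{3\kappa^3}\le\frac43d\eta^2,\qquad
\Big\|d\frac{\mathbf v}D\Big\|^2=\frac23d\eta^2 .
$$

The triangle inequality applied to (13) then yields

$$
N_1\le\tfrac43\ell^2,\qquad N_2\le\tfrac23\ell^2 .
\tag{24}
$$

A weak density step at normal incidence shows that neither constant can be reduced.

**3.** We turn to pair creation by a photon moving along the $z$ axis, with $\varepsilon+\varepsilon'=\omega$. By (7), the electron and the positron have local transverse momenta $\pm m\mathbf v$, where again $\mathbf v=\mathbf u+\mathbf b(z)$. Their potential energies cancel, and

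$$
k_z-P_z-P'_z=\frac{\omega(m^2\mathbf v^2+m_*^2)}{2\varepsilon\varepsilon'}-\frac{\omega_0^2}{2\omega}=\frac{\kappa+\mathbf v^2}{l},
\qquad\kappa=1+2a-\frac{4a\varepsilon\varepsilon'}{\omega^2}=1+2as .
\tag{25}
$$

The exchange term $2a$ is at least twice as large as the photon term, so it reverses the sign of $\kappa-1$. The momentum transfer (25) never vanishes. A fast photon therefore cannot decay in the homogeneous mean field at any density, in agreement with the argument of [10].

The vertex follows from (9) by $\varepsilon\to-\varepsilon$, $\omega\to-\omega$ in the square bracket, and the spin sum (10) keeps its form. The phase space is now $m^2d^2u\,d\varepsilon$. Hence

$$
\frac{dw_p}{d\varepsilon}=\frac{\alpha}{2\pi\omega}(N_1+sN_2),
\tag{26}
$$

and Eqs. (13)–(16) and (24) apply without change.

At normal incidence on a sharp boundary, put $\zeta=(\varepsilon-\varepsilon')/\omega$. Then $2s=1+\zeta^2$ as before, and $w_p=(\alpha/2\pi)\int_0^1S\,d\zeta$ with the same function (18). We need (19) and

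$$
\begin{gathered}
T\equiv\int_0^1\frac{d\zeta}{\kappa}=\frac{\arctan\sqrt{a/(1+a)}}{\sqrt{a(1+a)}},\qquad
\int_0^1\ln\kappa\,d\zeta=\ln(1+2a)-2+2(1+a)T,\\
\int_0^1\zeta^2\ln\kappa\,d\zeta=\frac13\ln(1+2a)-\frac29+\frac{2(1+a)}{3a}\big[1-(1+a)T\big].
\end{gathered}
$$

The total probability, valid for all $a>0$, is

$$
\boxed{\;w_p=\frac{\alpha}{2\pi}\left[\Big(\frac23+\frac1a\Big)\ln(1+2a)+\frac{5+10a+2a^2}{3a}\,T-\frac{2\Lambda_-}{a}-\frac5{3a}-\frac{10}9\right].\;}
\tag{27}
$$

It is an analytic, increasing function of $a$. At $a=1$, where the result of [4] is infinite, it equals $0.240\,\alpha/2\pi\simeq2.8\cdot10^{-4}$. Its limiting forms are

$$
w_p\simeq\frac{\alpha}{2\pi}\Big(\frac{268}{315}a^2-\frac{1628}{945}a^3\Big)\quad(a\ll1),\qquad
w_p\simeq\frac{\alpha}{3\pi}\Big(\ln2a+\frac\pi4-\frac53\Big)\quad(a\gg1).
\tag{28}
$$

The first coefficient can be checked directly from (16), which gives

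$$
\frac1{12}\int_0^1(1+\zeta^2)^2(5+\zeta^2)\,d\zeta=\frac{268}{315}.
$$

Without exchange, $(1+\zeta^2)^2$ is replaced by $(1-\zeta^2)^2$, and the integral equals the coefficient $8/35$ of [4]. Exchange thus multiplies the probability by $67/18\simeq3.7$ in the limit of low density.

For oblique incidence and $a\to0$, with $\eta$ as in (23),

$$
w_p=\frac{\alpha}{3\pi}\Big(1+2\eta\coth\eta-\frac{3\eta}{\sinh\eta}\Big),\qquad
w_p\simeq\frac{7\alpha}{18\pi}\frac{U^2}{m^2}\tan^2\theta\quad(b\ll1).
\tag{29}
$$

This is of second order in $U/m$, while the low-density term in (28) is of fourth order in $\omega_0/m$. Take values typical of a solid, $|U|=15$ eV and $\omega_0=30$ eV, with $\theta=45^\circ$. Then (29) gives $8\cdot10^{-13}$, whereas the theory with the photon mass alone gives $2\cdot10^{-22}$.

The probability is also bounded in the general case. For a sharp boundary, (15) gives $N_1\le2$ and $N_2\le2\eta\le2\ln(2+2a+b^2)$. For an arbitrary profile, $s\le1$ implies $\ell\le\int(|d\mathbf b|+|da|)$, and we can use (24). Since the average of $s$ is $2/3$, the two cases give respectively

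$$
w_p\le\frac\alpha\pi\Big[1+\frac23\ln(2+2a+b^2)\Big],\qquad
w_p\le\frac{8\alpha}{9\pi}\Big(\int|d\mathbf b|+\int|da|\Big)^2 .
\tag{30}
$$

Neither bound grows with the thickness of the target.

**4.** In superdense matter the potential step cannot be small. A degenerate electron gas stays behind its boundary only if $|U|\gtrsim E_F-m$. Equation (1) gives

$$
a=\frac{\alpha}{2\pi}\Big(\frac{p_FE_F}{m^2}-\mathrm{arsinh}\frac{p_F}{m}\Big),
\tag{31}
$$

so $b^2\gtrsim(2\pi/\alpha)\,a\tan^2\theta$ for $p_F\gg m$. Multiple scattering is also strong in such matter [4, 5], and we now include it.

We use the averaging over collisions of Baier and Katkov ([13], Sec. 4, and [14] for pair creation). Collisions give $\mathbf u$ independent random increments, with characteristic function $\exp[-V(\rho)\,dt]$ on an interval $dt$. Here $\boldsymbol\rho$ is conjugate to $\mathbf u$, which becomes the operator $\mathbf p=-i\nabla_\rho$. We write the squares in (12) as double time integrals and average. This gives

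$$
\begin{gathered}
N_1=8\pi\,\mathrm{Re}\!\!\iint\limits_{t_1<t_2}\!\!\langle0|\mathcal U|0\rangle\,dt_1dt_2,\qquad
N_2=8\pi\,\mathrm{Re}\!\!\iint\limits_{t_1<t_2}\!\!\langle0|\mathbf v(t_2)\,\mathcal U\,\mathbf v(t_1)|0\rangle\,dt_1dt_2,\\
\mathcal U=\mathrm T\exp\Big[-i\int_{t_1}^{t_2}(\mathbf v^2+\kappa-iV)\,dt\Big],\qquad\mathbf v=\mathbf p+\mathbf b(t),
\end{gathered}
\tag{32}
$$

where $|0\rangle$ is the state with $\boldsymbol\rho=0$. For $\mathbf b=0$ this has the form of Eq. (4.4) of [13].

Consider a thick plate. Its probability consists of a bulk term proportional to the thickness and a constant term, half of which belongs to each face. Put

$$
G=(\mathbf p^2+\kappa-iV)^{-1},\qquad G_0=(\mathbf p^2+1)^{-1}.
$$

Inside the plate $\mathbf v=e^{-i\mathbf b\cdot\boldsymbol\rho}\,\mathbf p\,e^{i\mathbf b\cdot\boldsymbol\rho}$, and $e^{i\mathbf b\cdot\boldsymbol\rho}|0\rangle=|0\rangle$.

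The time integrals give three contributions to the constant term. If both times lie inside the plate, we get $G^2$. If both lie before it or both after it, we get $G_0^2$ in total. If they lie on opposite sides of a face, we get $-Ge^{i\mathbf b\cdot\boldsymbol\rho}G_0$ at the entrance and $-G_0e^{-i\mathbf b\cdot\boldsymbol\rho}G$ at the exit.

We insert a complete set of states $|\boldsymbol\rho\rangle$ and write

$$
2\pi\langle\boldsymbol\rho|G|0\rangle=g_1(\rho),\qquad
2\pi\langle\boldsymbol\rho|G\mathbf p|0\rangle=i\,\frac{\boldsymbol\rho}{\rho}\,g_2(\rho).
$$

For $G_0$ these functions are the Macdonald functions $K_0$ and $K_1$. Integrating over the azimuth, we obtain for one face

$$
N_j=2\,\mathrm{Re}\int_0^\infty\rho\,d\rho\,\Big\{(g_j-K_{j-1})^2+2\big[1-J_0(b\rho)\big]\,g_jK_{j-1}\Big\},\qquad j=1,2 .
\tag{33}
$$

Here $g_j$ is the solution of

$$
-g_j''-\frac{g_j'}{\rho}+\Big[\frac{(j-1)^2}{\rho^2}+\kappa-iV(\rho)\Big]g_j=0
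\tag{34}
$$

that decays at infinity and has the same leading singularity as $K_{j-1}(\rho)$ at the origin.

Substituted into (12) or (26), Eq. (33) contains the photon mass, exchange, refraction and multiple scattering together. At $V=0$ it reduces to (15). Changing the sign of $V$ conjugates $g_j$, so (15) receives no correction of first order in the scattering.

For strong scattering we take, to logarithmic accuracy as in [4, 13], $V=\nu_0^2\rho^2/4$ with $\nu_0\gg\kappa$. The functions $g_j$ are then confined to $\rho^2\lesssim1/\nu_0$. In this region $K_1\simeq1/\rho$ and $\kappa$ can be dropped from (34), whose solution for $j=2$ is

$$
g_2=\frac1\rho\,e^{-\Omega\rho^2/2},\qquad \Omega=\frac{\nu_0}{2}e^{-i\pi/4}.
$$

In $N_1$ only $2\int\rho K_0^2\,d\rho=1$ survives. In the first term of $N_2$ we use, for $\rho_0\to0$,

$$
\int_{\rho_0}^\infty e^{-\Omega\rho^2}\frac{d\rho}{\rho}\simeq-\frac{\ln(\Omega\rho_0^2)+C}{2},\qquad
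\int_{\rho_0}^\infty\rho K_1^2\,d\rho\simeq\ln\frac2{\rho_0}-C-\frac12,
$$

where $C$ is Euler's constant. In the second term we integrate the series of $J_0$ term by term. The result is

$$
N_1\simeq1,\qquad
N_2\simeq\ln\frac{\nu_0}{2}-1-C+2\,\mathrm{Re}\,\mathrm{Ein}\Big(\frac{b^2e^{i\pi/4}}{\nu_0}\Big),\qquad
\mathrm{Ein}(x)=\int_0^x\frac{1-e^{-y}}{y}\,dy .
\tag{35}
$$

The omitted terms are of order $(\kappa/\nu_0)\ln\nu_0$. This holds uniformly in $b$, because $|J_0|\le1$. At $b=0$, Eq. (35) reproduces the leading terms of Eq. (32) of [4], including the constant. The last term is new. It shows that refraction remains important under strong scattering when $b^2\gtrsim\nu_0$.

As an illustration we take the example of [4], iron at $10^8\ \mathrm{g/cm^3}$ with an idealized sharp boundary. Here $p_F=3.6\,m$, and we put $|U|=E_F-m\simeq2.8\,m$. Equation (31) gives $a=0.0135$; the value $0.04$ in [4] corresponds to replacing $E_q$ by $m$ in (1).

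Without collisions, $w_p\simeq1.8\cdot10^{-7}$ at normal incidence and $w_p\simeq3\cdot10^{-3}$ at $\theta=45^\circ$. The boundary probability due to multiple scattering found in [4] at $\omega=200$ MeV is $1.4\cdot10^{-3}$. At that energy and $\varepsilon=\varepsilon'$ one has $\nu_0\simeq8$, so $b^2/\nu_0\simeq1$ at $45^\circ$ and the last term of (35) is about $1.3$. This is only an estimate, since $\nu_0$ is not very large, but the term is as large as the others in (35). The conclusion of [4] that the mean field is negligible for boundary pair creation in this example therefore holds only near normal incidence.

All the results above are leading terms at high energy. The amplitudes (13) have corrections of order $E_F/\varepsilon$ and $U/\varepsilon$. In particular, at normal incidence with $a\ll1$, the hard spectrum and the pair probability reach their limits only when $\varepsilon,\varepsilon'\gg|U|/a$. The formulas for a sharp boundary also require the path through the surface layer to be short compared with the formation length.
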